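\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\newtheorem{ste}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\title[Optimal Sobolev embeddings of arbitrary order]{Optimal Sobolev embeddings of arbitrary order for subanalytic measures}
\author{Claude}
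\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a finite measure on a bounded open subanalytic set $\Omega\subset\R^n$ which is the push-forward of a globally subanalytic measure. We prove that, for every order $k$, the critical exponent of the embedding of $W^{k,p}_\mu(\Omega)$ into $L^q_\mu(\Omega)$ is piecewise a rational function of $p$ with rational coefficients. We also give two-sided estimates of the point evaluations. They yield the exact form of the modulus of continuity, and of the range in which $W^{k,p}_\mu(\Omega)$ embeds into the inner Lipschitz functions.
\end{abstract}
\maketitle

\section{Introduction}

On a bounded Lipschitz domain of $\R^n$, the critical exponent of the embedding $W^{k,p}\hookrightarrow L^q$ is given by $\frac1q=\frac1p-\frac kn$ when $kp<n$. Singularities of the frontier can lower it. It is known on model cusps \cite{adams,mazya}, and there are sharp results for classes of domains defined by a John or an isoperimetric condition \cite{hk,km,cps}. On an individual domain it may even be discontinuous in $p$ \cite{roskovec}.

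On subanalytic sets, inequalities of this kind go back to Bos and Milman \cite{bm}, and G.~Valette proved Sobolev and Morrey embeddings on all bounded subanalytic manifolds \cite{lprime}. He then treated measures in \cite{source}. The main theorem there (Theorem 4.3) provides $\beta>0$ such that $W^{1,p}_\fbf(M)\hookrightarrow L^{p+\beta}_\fbf(M)$ for all $p$, when the density $\fbf$ is an integral of bounded subanalytic data. It implies that, for a push-forward measure $\mu$ and $k$ large, the elements of $W^{k,p}_\mu(\Omega)$ are inner Lipschitz. The numbers $\beta$ and $k$ come from \L ojasiewicz's inequality and are not sharp. The number of derivatives which is really needed is pointed out as a difficult issue in \cite{semi}.

This article is about the optimal form of these results. We consider any finite push-forward measure $\mu$, with no bound on its density, and set
$$q_k(p):=\sup\{q:\ W^{k,p}_\mu(\Omega)\hookrightarrow L^q_\mu(\Omega)\}.$$
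We prove that, \emph{for every $k$}, the half-line $[1,\infty)$ is cut by finitely many algebraic numbers into pieces on which $1/q_k(p)$ is a rational function of $p$ with rational coefficients (Theorem \ref{thm_main}). We also show that the norms of the functionals $u\mapsto u(x)$ and $u\mapsto u(x)-u(x')$ are, up to bounded factors, finite expressions in powers and iterated logarithms of subanalytic functions (Theorem \ref{thm_eval}). Consequently, the embeddings into the bounded and the inner Lipschitz functions have algebraic thresholds in $p$, and the optimal modulus of continuity is a power times powers of iterated logarithms (Corollary \ref{cor_mor}).

The exponents come out of a finite recursion rather than a closed formula. When $q_k(p)$ is finite, we settle the limiting case $q=q_k(p)$ for $k=1$ only, and leave it open for $k\ge2$.

\medskip
\noindent{\bf Derivatives of higher order.} The main point is that $k$ is arbitrary. For $k=1$ one may truncate functions and make bi-Lipschitz changes of variables. Both tools are lost when $k\ge 2$. Indeed, Example \ref{exa} gives two semialgebraic measures which are bi-Lipschitz equivalent, with $q_2(8/5)\le40$ for the first and $q_2(8/5)=\infty$ for the second. The optimal exponent therefore cannot be found by iterating a first order inequality.

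\medskip
\noindent{\bf Our approach.} We first write $\mu$, up to bounded factors, as a finite sum of measures $\mu_i$ that satisfy a Poincar\'e inequality on all balls. On a ball, a Sobolev function is then close to one polynomial $P_i$ for each $\mu_i$. Everything is governed by the least energy needed to glue given polynomials $P_i$ into one function. We compute this seminorm up to bounded factors (Proposition \ref{pro_key}), by decreasing induction on the dimension of the set near which it is not yet known. Near a generic point of this set the problem becomes one-dimensional, the variable being the scale, and Gaussian elimination solves it.

Describing smooth functions by convex sets of polynomials at all scales is an idea from the work on Whitney's problems \cite{fef,fil}. Solving on slices and then patching is the strategy of Fefferman and Luli for $\cc^m$ semialgebraic sections over the plane \cite{fl}. The Poincar\'e inequalities rely on Valette's Lipschitz cell decompositions and on the localization lemma of \cite{kls}. Other borrowed ideas are indicated where they are used.

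\section{Some notations and conventions}

``Definable'' means globally subanalytic; see \cite{livre} for the basic facts. We fix a bounded open definable set $\Omega\subset\R^n$ and an integer $k\ge1$. We have $1\le p<\infty$ and $0\cdot\infty=0$.

\begin{itemize}
\item $\xi\lesssim\zeta$ means $\xi\le C\zeta$, and $\xi\sim\zeta$ means $\xi\lesssim\zeta\lesssim\xi$. Constants may depend on the fixed data and on the exponents, but never on functions, balls or parameters.
\item $\bou(x,r)$, open ball. If $B=\bou(x,r)$ then $CB:=\bou(x,Cr)$. We set $d_Z(x):=\min(1,d(x,Z))$.
\item $\log_j$, the $j$-th iterate of $\log$. We set $\lg s:=\log(1+|s|)$.
\item $\mathcal I(M)$, finite sums of functions $y\mapsto\int_{Z_y}\zeta_y$, where $(Z_y)_{y\in M}$ is a definable family of manifolds and $(\zeta_y)$ a definable family of nonnegative functions.
\item A measure $\mu$ on $\Omega$ is {\bf admissible} if it is finite and is a finite sum of measures $\fbf\cdot\hn^{\dim M}_{|M}$, with $M\subset\Omega$ a definable manifold and $\fbf\in\mathcal I(M)$. By \cite[Proposition 3.4]{source}, the push-forward of a finite globally subanalytic measure under a definable map into $\Omega$ is admissible. We fix such a $\mu\neq0$.
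\item $X$, support of $\mu$ in $\Omega$; $d^{in}$, its inner metric; $\check\cc^{0,1}(X)$, space of bounded functions that are Lipschitz for $d^{in}$.
\item $\|u\|_q$, norm of $L^q_\mu(\Omega)$. As in \cite{source}, $W^{k,p}_\mu(\Omega)$ is the completion of the space of those $u\in\cc^k(\Omega)$ for which $\|u\|_{k,p}:=\sum_{j\le k}\|D^ju\|_p$ is finite. An embedding means the corresponding inequality for these $u$.
\item For $v>0$, we set
$$[u]_{v,B}:=\inf\{\|u_1\|_{L^p_\mu(B)}+v^{1/p}\|u_2\|_{L^\infty_\mu(B)}:\ u=u_1+u_2\},$$
and we omit $B$ when it contains $\Omega$.
\item $\Pa$, polynomials of degree $<k$ on $\R^n$, with the norms $|T|_{z,r}:=\sum_{j<k}r^{j-k}|D^jT(z)|$. If $|z-z'|\lesssim r\lesssim R$ then
\begin{equation}\label{eq_pol}
|T|_{z,r}\sim|T|_{z',r},\qquad |T|_{z,R}\lesssim|T|_{z,r}\lesssim(R/r)^k|T|_{z,R}.
\end{equation}
\end{itemize}

\noindent{\bf Convention on $p$.} A {\bf piece} is an element of a finite partition of $[1,\infty)$ into algebraic points and open intervals. We let $p$ range over one piece, and write $\Q(p)$ for the functions on it given by rational functions over $\Q$. Whenever we need such a function to be defined and of constant sign, we refine the partition. This happens finitely many times. On a given piece, no definable object will depend on $p$.

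\section{Tame functions and subanalytic measures}

We use the {\bf preparation theorem} \cite{par,lr} in the following form. Given finitely many definable functions $g(t,x)$, $x\in\R$, there is a cell decomposition with this property. Each cell which is open in $x$ has a definable center $\theta(t)$ whose graph misses it, and on this cell each $g$ has constant sign and is either zero or satisfies $|g|\sim b(t)|x-\theta(t)|^\alpha$, with $b$ definable and $\alpha\in\Q$.

\subsection{Tame functions}

\begin{dfn}
An {\bf additive term} is a function on $\R^N$ built from the coordinates by linear combinations over $\Q(p)$, absolute values and $\lg$. A {\bf term} is a function $\Theta(y)=\exp\tau(\log y_1,\dots,\log y_N)$, with $\tau$ an additive term.

Let $F(t,\lambda)\in[0,\infty]$, where $t$ ranges over a definable set and $\lambda$ over some $(0,\infty)^e$. We say that $F$ is {\bf tame}, with {\bf free variables} $\lambda$, if on each element of a finite definable partition of the $t$-space it is $0$, $\infty$, or $\sim\Theta(g(t),\lambda)$, with $\Theta$ a term and $g$ a tuple of positive definable functions.

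A {\bf tame seminorm} is a function $P\mapsto\sum_j\tau_j(t,\lambda)|\ell_j(t)P|$, where the sum is finite, the $\tau_j$ are finite and tame, and the $\ell_j$ are definable families of linear forms.
\end{dfn}

Additive terms are Lipschitz, so that $\Theta(y)\sim\Theta(y')$ if $y_j\sim y_j'$ for all $j$. Tame functions are stable under sums, products, $\max$, $\min$, powers in $\Q(p)$ and definable substitutions. A free variable may always be regarded as one of the variables $t$. The treatment of $\lg$ below is akin to that of contraction groups in \cite{kuhlmann}.

\begin{lem}\label{lem_tame}
If $F(t,x,\lambda)$ is tame, $x\in\R$, then so are its supremum, infimum, essential supremum and integral with respect to $x$.
\end{lem}

\begin{proof}
Infima reduce to suprema by passing to $1/F$. By the preparation theorem, we may assume that $F$ is a term in $(g(t),y,\lambda)$, for $\psi(t)<y<\phi(t)$. If $\phi\le3\psi$ it has constant size in $y$ and we are done. Otherwise, put $s=\pm\log y$, cutting at $y=1$ if the interval is $(0,\infty)$. On an interval of length $\ge1$, the supremum of the exponential of a Lipschitz function is $\lesssim$ its integral. It thus suffices to prove the following. If $\tau(s,z)$ and $a(z)\le b(z)$ are additive terms ($b=+\infty$ being allowed) and $\iota\in\{0,1\}$, then
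$$S:=\sup_{[a,b]}e^\tau+\iota\int_a^be^\tau ds$$
is identically infinite or $\sim$ the exponential of an additive term in $z$.

Call depth of $\tau$ the largest number of nested $\lg$ applied to $s$. We claim that $[a,b]$ can be subdivided by additive terms in $z$ into closed intervals, possibly degenerate, on each of which
\begin{equation}\label{eq_normal}
\tau=\alpha y+\sigma(\lg y,z)+O(1).
\end{equation}
Here $y$ is the distance to one endpoint, $\alpha\in\Q(p)$, and the additive term $\sigma$ either does not involve its first variable or has smaller depth in it than $\tau$.

This form survives subdivision, because $\lg(y+y')=\max(\lg y,\lg y')+O(1)$ for $y,y'\ge0$. After bisecting, we can use the nearer endpoint for several functions at once, since the $\lg$ of the distance to the other one is constant up to $O(1)$. So the form is stable under linear combinations. It remains to treat $|\tau|$ and $\lg\tau$, which is clear if $\alpha=0$.

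We may thus suppose $\tau(y)=y+\sigma(\lg y,z)$, $y\in[0,Y]$. Then
$$\tau(y)-\tau(y')=y-y'+O(\lg(y-y')).$$
Set $y_0:=\max(0,-\tau(0))$, $y_1:=\max(0,-\sigma(\lg y_0,z))$ and $y^*:=\min(y_1,Y)$. As $y_1-y_0=O(\lg y_0)$, we have $\lg y_1=\lg y_0+O(1)$, whence $\tau(y_1)=\max(0,\sigma(\lg y_0,z))+O(1)$. Therefore $\tau(y^*)\le O(1)$ unless $y^*=0$, and $\tau(y^*)\ge-O(1)$ unless $y^*=Y$. On either side of $y^*$ we get, up to $O(1)$,
$$|\tau(y)|=\pm(\tau(y)-\tau(y^*))+|\tau(y^*)|,\qquad \lg\tau(y)=\max(\lg(y-y^*),\lg\tau(y^*)).$$
This proves the claim.

We finally estimate $S$ on an interval where (\ref{eq_normal}) holds. If $\alpha\ne0$, it is $\sim$ the value of $e^\tau$ at an endpoint, or infinite when $\alpha>0$ and $Y=\infty$. If $\alpha=0$ and $\sigma$ does not involve $\lg y$, it is $\sim e^\sigma(1+\iota Y)$. Otherwise, the substitution $s'=\lg y$ leads to the same problem for $\sigma(s',z)+\iota s'$, which has smaller depth.
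\end{proof}

\begin{lem}\label{lem_asy}
Let $\Theta$ be a term in two variables. Finitely many elements of $\Q(p)$ cut $\R$ into points and intervals such that, for $\theta$ in one of them,
$$\Theta(v,v^\theta)\sim v^{a_0+\theta a_0'}\prod_{j=1}^l\Big(\log_j\frac1v\Big)^{a_j}\qquad(v\to0),$$
with $a_0',a_0,\dots,a_l\in\Q(p)$ independent of $\theta$. In particular, a tame function of one variable is, near $0^+$, either $0$, $\infty$, or of this form with $a_0'=0$.
\end{lem}

\begin{proof}
With $s=\log\frac1v$, we must show that an additive term in $(s,\theta s)$ is a combination of $s,\log s,\log_2s,\dots$ up to $O(1)$, where only the first coefficient depends on $\theta$, in an affine way. This is stable under linear combinations. Once we have cut at the zero of the first coefficient, the first nonzero coefficient determines the absolute value and the $\lg$. The last sentence follows from Puiseux's lemma.
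\end{proof}

\subsection{Subanalytic measures}

Call {\bf log-power} a finite sum of products $g\prod_j\log h_j$, with $g$ and $h_j$ definable, $g\in[0,\infty]$ and $h_j\in[2,\infty)$. Such functions are tame. The next lemma is a variant of \cite{clr} in which no cancellation occurs.

\begin{lem}\label{lem_logpower}
The integral of a log-power function with respect to some of the variables is $\sim$ a log-power function.
\end{lem}

\begin{proof}
We integrate one variable at a time. By preparation, we may assume $g\sim b(t)y^{\alpha-1}$ and $h_j\sim b_j(t)y^{\beta_j}$ for $\psi<y<\phi$, with $\phi\ge3\psi$. If $\beta_j>0$ then $\psi>0$ and $\log h_j\sim\log(2+b_j\psi^{\beta_j})+\log(y/\psi)$. If $\beta_j<0$ the same holds with $\phi$ and $\log(\phi/y)$. After expanding, it remains to note that $\int_\psi^\phi y^{\alpha-1}\log^i(y/\psi)\log^j(\phi/y)\,dy$ is $\sim$
$$\phi^\alpha\log^i(\phi/\psi),\qquad\log^{i+j+1}(\phi/\psi),\qquad\psi^\alpha\log^j(\phi/\psi),$$
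according as $\alpha$ is positive, zero or negative.
\end{proof}

By cell decomposition and the area formula, the densities of $\mu$ are thus $\sim$ log-power functions, and so is $\mu(A_t)$ for every definable family $(A_t)$. A log-power function of $r$ that tends to $0$ with $r$ is bounded by a power. Hence, for each definable set $Z$, there is $\gamma>0$ such that
\begin{equation}\label{eq_shell}
\mu(\{x:\ 0<d(x,Z)<r\})\lesssim r^\gamma.
\end{equation}

\subsection{Poincar\'e inequalities}

A {\bf monomial cell} is a subset of $(0,\infty)^m$ defined by finitely many inequalities $y^\gamma<c$, $\gamma\in\Q^m$. It is an open convex polyhedron in the coordinates $\log y_j$. The following models are in the spirit of the Lipschitz triangulations of \cite{livre}.

\begin{lem}\label{lem_mono}
Let $A\subset\R^n$ be a bounded definable set of dimension $m$, and let $g_1,\dots,g_l$ be positive definable functions on $A$. Up to a set of dimension $<m$, $A$ is a finite disjoint union of images, under definable bi-Lipschitz maps, of monomial cells on which each $g_j$ is $\sim$ a monomial.
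\end{lem}

\begin{proof}
We argue by induction on $n$. By \cite[Lemma 5.4]{source}, after a definable bi-Lipschitz homeomorphism there is a cell decomposition compatible with $A$, whose graphs are Lipschitz, such that $g_j\sim a_j(\tilde x)|x_n-\theta_j(\tilde x)|^{\alpha_j}$ on each cell in $A$. Here $x=(\tilde x,x_n)$, $a_j$ is definable, $\alpha_j\in\Q$, and the graph of $\theta_j$ is a cell. Graphs are handled by induction.

Cut a band $(\xi,\xi')$ in its middle and consider, say, the lower half. Under $x\mapsto(\tilde x,x_n-\xi)$ it becomes $\{0<y_m<\phi(\tilde x)\}$, with $\phi$ Lipschitz, and $|x_n-\theta_j|\sim\max(y_m,|\xi-\theta_j|)$. By induction, we may assume that the base is a monomial cell on which $\phi$, the $a_j$ and the nonzero $|\xi-\theta_j|$ are $\sim$ monomials, say $\phi\sim y^\gamma$.

We claim that, after subdividing the base, $\phi$ is $\sim$ a \emph{Lipschitz} monomial $\phi_0$. Subdivide so that $y_j>\ep y^\gamma$ for $j$ in a set $E$ and $y_j<\ep y^\gamma$ for the other $j$. If $\ep$ is small, the values of $\phi$ at two points with the same $(y_j)_{j\in E}$ differ by a factor at most $2$, because $\phi$ is Lipschitz. So $\phi$ is $\sim$ the supremum of $y^\gamma$ for fixed $(y_j)_{j\in E}$. In logarithmic coordinates this supremum is piecewise affine with rational slopes, and a further subdivision makes it a monomial $\phi_0$. This monomial only involves variables with $y_j\gtrsim\phi_0$. If $|y_j-y_j'|\le y_j/2$ for all $j\in E$, then $|\phi_0(y)-\phi_0(y')|\lesssim\phi_0(y)\sum_{E}|y_j-y'_j|/y_j\lesssim|y-y'|$. Otherwise, both values are $\lesssim|y-y'|$. The claim follows.

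Multiplying $y_m$ by $\phi_0/\phi$ is now a bi-Lipschitz map onto the monomial cell $\{0<y_m<\phi_0\}$. A last subdivision turns the maxima into monomials.
\end{proof}

\begin{pro}\label{pro_poinc}
We have $\mu\sim\mu_1+\dots+\mu_I$, where $\mu_i=w_i\cdot\hn^{m_i}_{|A_i}$, the set $A_i\subset\Omega$ is a definable bi-Lipschitz image of a monomial cell of $\R^{m_i}$, and $w_i$ is a finite positive log-power function. Moreover, there is $C$ independent of $p$ such that, for all balls $B$ of radius $r$ and all $u\in\cc^1(CB\cap\Omega)$,
$$\inf_{a\in\R}\|u-a\|_{L^p_{\mu_i}(B)}\lesssim r\|\nabla u\|_{L^p_{\mu_i}(CB)}.$$
\end{pro}

\begin{proof}
Treat each product $g\prod\log h_j$ of the densities separately, discard the null set where $g\in\{0,\infty\}$, and apply Lemma \ref{lem_mono}. In the coordinates $s=\log y$, each $\log h_j$ is $\sim$ a positive affine function. So $\mu_i$ has a density $\sim$ a log-concave function $\varphi(s)$.

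The preimage of $B$ lies in a cube of side $\lesssim r$ in the coordinates $y$, whose trace on the cell is mapped into $CB$. This trace is convex in the coordinates $s$. Let $f$ and $G$ be the expressions of $u$ and $|\nabla u|$ in these coordinates. By exhaustion, it suffices to prove
$$\int_V|f-a|^p\varphi\le(C'r)^p\int_VG^p\varphi$$
for each relatively compact open convex subset $V$ of the trace, where $a$ is the mean of $f$ on $V$ and $C'$ is a fixed constant.

The localization lemma \cite[Corollary 2.4]{kls} states the following. If $g_1,g_2$ are bounded continuous functions on a bounded open convex set $V\subset\R^m$, with $\int g_1>0$ and $\int g_2=0$, then the same relations hold on a segment, for a weight $l^{m-1}$ with $l$ nonnegative and affine. It is thus enough to prove our inequality on a segment, with a log-concave weight.

In the coordinates $y$, the segment is a curve with monotone coordinates, hence of length $\lesssim r$. Its speed $(\sum_jc_je^{2s_j})^{1/2}$, $c_j\ge0$, is log-convex. The density $\varrho$ with respect to arc length is therefore nondecreasing up to some $t_0$ and nonincreasing afterwards. H\"older's inequality and Fubini's theorem give $\int|f-f(t_0)|^p\varrho\lesssim r^p\int|f'|^p\varrho$, and $|f'|\lesssim G$. Replacing $f(t_0)$ with the mean costs a factor $2^p$.
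\end{proof}

From now on we assume $\mu=\sum\mu_i$. Note that $X$ is definable. For $B=\bou(x,r)$ and $P=(P_1,\dots,P_I)\in\Pa^I$, set
$$\|u\|_{i,B}:=\sum_{j\le k}r^{j-k}\|D^ju\|_{L^p_{\mu_i}(B)},\qquad\|u-P\|_B:=\sum_i\|u-P_i\|_{i,B},$$
and $\|P\|_B:=\|0-P\|_B$. For $T\in\Pa$ we have $\|T\|_{i,B}\sim\mu_i(B)^{1/p}|T|_{x,r}$.

Apply Proposition \ref{pro_poinc} to the derivatives of order $k-1$, subtract a polynomial, and repeat. We get $C_*$ such that every $u\in\cc^k(C_*B\cap\Omega)$ admits $P\in\Pa^I$ with
\begin{equation}\label{eq_poinc}
\|u-P\|_B\lesssim\|D^ku\|_{L^p_\mu(C_*B)}.
\end{equation}
We call $P$ a {\bf Poincar\'e tuple} of $u$ on $B$.

\subsection{Gluing polynomials}

For $\lambda,v>0$ and $p\le q<q'<\infty$ we set, the infima being taken over $u\in\cc^k(B\cap\Omega)$,
\begin{align*}
K_B(P)&:=\inf\|u-P\|_B,\\
K_B(\lambda,v;P)&:=\inf\big(\|u-P\|_B+\lambda[u]_{v,B}\big),\\
K_B^{q,q'}(\lambda,v;P)&:=\inf\big(\|u-P\|_B+\lambda v^{\frac1p-\frac1q}\|u\|_{L^{q'}_\mu(B)}\big).
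\end{align*}
These are seminorms in $P$, bounded by $\|P\|_B$. Up to a constant, they increase when $B$ is replaced with a larger ball of comparable radius. The next proposition is the heart of the article. We prove it in section \ref{sect_key}.

\begin{pro}\label{pro_key}
There are $r_0>0$, $C_0\ge1$, and tame seminorms $\kappa_B(P)$ and $\kappa_B(\lambda,v;P)$, parametrized by the balls $B$ of radius $\le r_0$ and by the free variables $\lambda,v$, such that:
\begin{enumerate}[(i)]
\item $K_B(P)\lesssim\kappa_B(P)\lesssim K_{C_0B}(P)$.
\item $K_B(\lambda,v;P)\lesssim\kappa_B(\lambda,v;P)\lesssim K^{q,q'}_{C_0B}(\lambda,v;P)$ whenever $p\le q<q'<\infty$.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item The infimum of $\|u\|_{k,p}$ over the $u\in\cc^k(\Omega)$ that have Taylor polynomials $J,J'\in\Pa$ at distinct points $x,x'\in\Omega$ is a tame function of $(x,x',J,J')$.
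\end{enumerate}
\end{pro}

\section{Embedding theorems}

\subsection{Some preliminary estimates}

\begin{lem}\label{lem_first}
There is $N>0$, independent of $k$ and $p$, such that $W^{k,p}_\mu(\Omega)\hookrightarrow L^q_\mu(\Omega)$ whenever $p\le q\le\infty$ and $\frac1p-\frac1q<\frac kN$. The embedding into $L^p_\mu(\Omega)$ is compact.
\end{lem}

\begin{proof}
The function $\inf_{x\in A_i}\mu_i(\bou(x,r))$ is tame, and it is positive since $A_i$ is bounded. So it is $\gtrsim r^N$ on $(0,1]$ for some $N$.

Let $\|u\|_{k,p}\le1$. For $x\in A_i$, let $x_l$ be a nearest point in a maximal $2^{-l}$-separated subset of $A_i$. Put $u_l(x):=P_i(x)$, where $P$ is a Poincar\'e tuple on $\bou(x_l,2^{1-l})$. By (\ref{eq_poinc}), $\|u-u_l\|_{L^p_{\mu_i}}\lesssim2^{-lk}$. This gives compactness, as $u_l$ lies in a fixed finite-dimensional space.

Comparing two consecutive polynomials on $\bou(x,2^{-l-1})$ gives $|u_{l+1}-u_l|\lesssim2^{l(N/p-k)}$, and likewise $|u_0|\lesssim1$. Hence $\|u_{l+1}-u_l\|_{L^q_{\mu_i}}\lesssim2^{-lk+lN(1/p-1/q)}$, which is summable.
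\end{proof}

Let $C_1:=2C_0$ and define for $v,w>0$
\begin{equation}\label{eq_H}
H(v,w):=\sup\frac{\kappa_B(\lambda,v;P)}{\kappa_{C_1B}(P)+\lambda w\|P\|_{C_1B}}.
\end{equation}
The supremum is over $\lambda>0$, the balls $B$ of radius $\le r_0/C_1$, and the $P$ with $\|P\|_{C_1B}\ne0$. For the other $P$ the numerator vanishes.

\begin{lem}\label{lem_crit}
The number $\frac1p-\frac1{q_k(p)}$ is the supremum of the $\theta\in[0,\frac1p)$ for which $H(v,v^\theta)$ is bounded on $(0,1]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_first}, $q_k(p)>p$. Let $p\le q<q'<q_k(p)$ and $\theta=\frac1p-\frac1q$. Applying the embedding to the product of $u$ by a cutoff function, we get
$$\|u\|_{L^{q'}_\mu(C_0B)}\lesssim\|u-P\|_{C_1B}+\|P\|_{C_1B}.$$
Along a minimizing sequence for $K_{C_1B}(P)$, which is at most $\|P\|_{C_1B}$, this gives
$$K^{q,q'}_{C_0B}(\lambda,v;P)\lesssim K_{C_1B}(P)+\lambda v^\theta\|P\|_{C_1B}.$$
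So $H(v,v^\theta)$ is bounded.

Conversely, assume that $H(v,v^\theta)$ is bounded. Fix $v\le1$ and set $N_r(u):=\sum_{j\le k}r^{j-k}\|D^ju\|_p$. We claim that there is $A\ge2$ with the following property. If $r\le r_0/C_1$, $\|D^ku\|_p<E$ and $N_r(u)<F$, then some $u'\in\cc^k(\Omega)$ satisfies
\begin{equation}\label{eq_iter}
N_r(u-u')<AE,\qquad[u']_v<Av^\theta F.
\end{equation}

Cover $\Omega$ by finitely many balls $B$ of radius $r$ centered on a lattice of mesh $\sim r$. Take a subordinate partition of unity with $|D^j\chi_B|\lesssim r^{-j}$. Let $P_B$ be a Poincar\'e tuple of $u$ on $C_0C_1B$. Choose numbers $e_B>\|u-P_B\|_{C_0C_1B}$ and $f_B>\|P_B\|_{C_1B}$ with $\sum e_B^p\lesssim E^p$ and $\sum f_B^p\lesssim F^p$.

We have $\kappa_{C_1B}(P_B)\lesssim e_B$. With $\lambda=e_B/(v^\theta f_B)$, our assumption gives $K_B(\lambda,v;P_B)\lesssim e_B$. So there is $u_B$ with $\|u_B-P_B\|_B\lesssim e_B$ and $[u_B]_{v,B}\lesssim v^\theta f_B$. Put $u':=\sum\chi_Bu_B$. Since $u-u'=\sum\chi_B(u-u_B)$ and $[u']_v^p\lesssim\sum[u_B]_{v,B}^p$, we get (\ref{eq_iter}).

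Now let $\|u\|_{k,p}<1$ and let $\delta>0$ be small. Starting from $u_0=u$, apply the claim to $u_j$ with $r=\delta^{j+1}$, and set $u_{j+1}:=u_j-u_j'$. By induction,
$$N_{\delta^j}(u_j)<A^j,\qquad[u'_j]_v<A^{j+1}\delta^{-k}v^\theta.$$
Stop at the first $j$ with $\delta^j\le v$, for which $[u_j]_v\le\|u_j\|_p\le A^jv$. Summing, we get $[u]_v\le C_\delta v^{\theta-\ep}$, where $\ep=\log A/\log\frac1\delta$. By Chebyshev's inequality,
$$\mu(\{|u|>2C_\delta v^{\theta-\ep-1/p}\})\le v\qquad\mbox{for all }v\le1.$$
As $\ep$ is arbitrarily small, $\|u\|_q\lesssim1$ whenever $\frac1q>\frac1p-\theta$.
\end{proof}

\subsection{Embedding theorems}

\begin{thm}\label{thm_main}
(Optimal Sobolev embedding) Let $\mu$ be an admissible measure on a bounded open definable set $\Omega$, and let $k\ge1$. There is a finite partition of $[1,\infty)$ into algebraic points and open intervals such that:
\begin{enumerate}[(i)]
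\item On each piece, $1/q_k(p)$ is a rational function of $p$ with rational coefficients. In particular, $q_k(p)\in\Q\cup\{\infty\}$ when $p\in\Q$.
\item We have $\frac1{q_k(p)}\le\max(\frac1p-\frac kN,0)$, with $N$ independent of $k$ and $p$. The embedding $W^{k,p}_\mu(\Omega)\hookrightarrow L^q_\mu(\Omega)$ is compact for $q<q_k(p)$.
\item If $k=1$ then, on each piece where $q_1$ is finite, the embedding into $L_\mu^{q_1(p)}(\Omega)$ holds for all $p$ or for none.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem_tame}, $H$ is tame, and its only variables $v,w$ are free. So it is $0$, $\infty$, or $\sim$ a term. By Lemma \ref{lem_asy}, the set of $\theta$ for which $H(v,v^\theta)$ is bounded is a finite union of points and intervals whose finite endpoints are in $\Q(p)$, with the same description on a whole piece. Lemma \ref{lem_crit} then gives $(i)$. Assertion $(ii)$ follows from Lemma \ref{lem_first} and H\"older's inequality.

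For $(iii)$, let $k=1$ and $p<q<\infty$. We claim that the embedding into $L^q_\mu$ holds if and only if
\begin{equation}\label{eq_end}
\min\Big(\frac{\|P_i\|_{i,B}}{\kappa_{2B}(P)},\ \frac{\mu_i(B)^{1/q}|P_i|}{\|P\|_{2B}}\Big)
\end{equation}
is bounded over all $i$, $B$ of radius $\le r_0/2$, and $P\in\R^I$ with $\|P_i\|_{i,B}\neq0$. For $q=q_1(p)\in\Q(p)$ this function is tame, so that $(iii)$ will follow from Lemma \ref{lem_tame}.

If the first ratio is large, some $u$ satisfies $\|u-P\|_{2B}\le\frac14\|P_i\|_{i,B}$. Then $\|u\|_{L^q_\mu(B)}\ge\frac34\mu_i(B)^{1/q}|P_i|$. After a cutoff, the embedding bounds the second ratio.

Conversely, assume (\ref{eq_end}) bounded. We first show that
\begin{equation}\label{eq_fk}
\|u\|_p\lesssim v^{\frac1p-\frac1q}\|u\|_{1,p},\qquad v:=\mu(\{u\ne0\}).
\end{equation}
Put $r:=Mv^{1/p-1/q}$, with $M$ a large constant. We may assume $r\le r_0/2$. Suppose that $Mr\|\nabla u\|_p<\|u\|_p$. Averaging over the centers, we find $B$ of radius $r$ such that $a:=\|u\|_{L^p_\mu(B)}>0$ and
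$$\|u\|_{L^p_\mu(B')}+Mr\|\nabla u\|_{L^p_\mu(B')}\lesssim a,\qquad B':=2C_0C_*B.$$
Take a Poincar\'e tuple $P$ on $2C_0B$, and $i$ such that $\|u\|_{L^p_{\mu_i}(B)}\gtrsim a$. As $\|u-P\|_{2C_0B}\lesssim a/(Mr)$, we get $\|P_i\|_{i,B}\sim\|P\|_{2B}\sim a/r$ and $\mu_i(B)\le2v$. Both ratios in (\ref{eq_end}) are then $\gtrsim M$, a contradiction. This proves (\ref{eq_fk}).

We conclude by Maz'ya's truncation, as in \cite{bcls}. We may assume $u$ bounded. Let $\varphi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ off $[-2,2]$. Put $u_j:=2^j\varphi(2^{-j}u)$ and $b_j:=2^{jq}\mu(\{|u|>2^j\})$, $j\in\mathbb Z$. By (\ref{eq_fk}), $b_{j+1}\lesssim b_j^{1-p/q}\|u_j\|_{1,p}^p$. Since $\sum\|u_j\|^p_{1,p}\lesssim\|u\|_{1,p}^p$, we get $\|u\|_q^q\sim\sum b_j\lesssim\|u\|_{1,p}^q$.
\end{proof}

Theorem \ref{thm_main} covers the spaces $W^{1,p}_\fbf(M)$ of \cite[Theorem 4.3]{source}, for every integrable $\fbf\in\mathcal I(M)$. Indeed, take for $\Omega$ a large ball minus $\overline M\setminus M$. Smooth functions are dense in $W^{1,p}_\fbf(M)$, and they extend to $\Omega$ with the same gradient along $M$. By $(ii)$, that theorem holds with $\beta=1/N$.

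We turn to Morrey's embedding. For $x,x'\in\Omega$, set
$$\Delta(x):=\sup_{\|u\|_{k,p}\le1}|u(x)|,\qquad\Delta(x,x'):=\sup_{\|u\|_{k,p}\le1}|u(x)-u(x')|.$$

\begin{thm}\label{thm_eval}
For every admissible measure and every $k\ge1$, the functions $\Delta(x)$ and $\Delta(x,x')$ are tame.
\end{thm}

\begin{proof}
Let $F$ be the function of Proposition \ref{pro_key} $(iii)$. Then $\Delta(x)$ is the supremum of $|J(x)|/F$ over $(x',J,J')$, and $\Delta(x,x')$ is the supremum of $|J(x)-J'(x')|/F$ over $(J,J')$. Apply Lemma \ref{lem_tame}.
\end{proof}

\begin{cor}\label{cor_mor}
For each $k$, the set of $p$ such that $W^{k,p}_\mu(\Omega)\hookrightarrow\check\cc^{0,1}(X)$ is empty or is a half-line, open or closed, with algebraic endpoint. The same holds for the embedding into $L^\infty_\mu(\Omega)$. Moreover, on each piece of a partition as above, the modulus of continuity
$$\omega(s):=\sup\{\Delta(x,x'):\ x,x'\in X,\ d^{in}(x,x')\le s\}$$
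is, for small $s$, either $0$, $\infty$, or $\sim s^{a_0}\prod_{j=1}^l(\log_j\frac1s)^{a_j}$ with $a_0,\dots,a_l\in\Q(p)$.
\end{cor}

\begin{proof}
On each component of $X$, $d^{in}$ is $\sim$ a definable function \cite{ko,livre}. Lemmas \ref{lem_tame} and \ref{lem_asy} thus give the form of $\omega$. They also show that the finiteness of $\sup_X\Delta(x)$, and that of $\sup_{X\times X}\Delta(x,x')/d^{in}(x,x')$, only depend on the piece. As $\mu$ is finite, each embedding persists when $p$ increases.
\end{proof}

For $p=2$, the feature map $\phi$ of \cite[Corollary 4.6]{source} satisfies $\|\phi(x)\|\sim\Delta(x)$ and $\|\phi(x)-\phi(x')\|\sim\Delta(x,x')$. Hence the diagonal of its kernel is tame, and the exponent $a_0$ of its modulus of continuity is rational.

\begin{exa}\label{exa}
Let $\Omega:=\{(x,w)\in(0,1)\times\R^2:\ |w|<x^2\}$, and take three distinct points $w_j$ in the open unit disc. Let $\mu$ be the sum of the volume of $\Omega$ and the length measures of the arcs $x\mapsto(x,x^2w_j)$. Any two such measures correspond, up to bounded factors, under a bi-Lipschitz map $(x,w)\mapsto(x,x^2\psi(w/x^2))$, with $\psi$ piecewise linear. Take $k=2$ and $p=\frac85$.

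Suppose that a nonzero linear form $\ell$ vanishes at the $w_j$. Let $u:=\ell(w)\varphi(x/R)$, with $0\ne\varphi\in\cc_0^\infty(\frac12,1)$. Cutting $u$ off within distance $\ep$ of the arcs costs an energy $O(\ep^{2-p})$, which is negligible for fixed $R$. We get functions with $\|u\|_{2,p}\sim R^{5/p-1}$ and $\|u\|_q\sim R^{2+5/q}$, so that $q_2(p)\le40$.

Suppose now that the $w_j$ are not collinear. The sets $\Omega\cap\{x_0-x_0^2/2<x<x_0\}$ are uniformly Lipschitz after rescaling. Since $p>\frac32$, on each of them $u$ differs from an affine function by $O(\|D^2u\|_p)$. This affine function is controlled by its values on the three arcs, where $|u|\lesssim\|u\|_{1,p}$. Hence $q_2(p)=\infty$.
\end{exa}

\section{Proof of Proposition \ref{pro_key}}\label{sect_key}

\subsection{Definable families of linear forms}

\begin{lem}\label{lem_bern}
Let $\G$ be a finite set, and $\F$ a vector space of finite dimension $D$, of definable functions on $\R^d$. Let $\eta>0$. There are a closed nowhere dense definable set $Y$, off which these functions are smooth, and $c>0$, such that on every ball $Q=\bou(h_0,R)$ with $R\le c\,d_Y(h_0)$:
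\begin{enumerate}[(i)]
\item For $g\in\G$, we have $|\nabla g|\lesssim|g|/d_Y$ and $e^{-\eta}|g(h_0)|\le|g|\le e^\eta|g(h_0)|$.
\item For $f\in\F$, we have
$$\sum_{|\beta|\le k}R^{|\beta|}\sup_Q|\pa^\beta f|\sim\sum_{|\beta|<D}R^{|\beta|}|\pa^\beta f(h_0)|\sim\frac1{|Q|}\int_Q|f|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Prepare $g$ and $\pa_jg$ with respect to the $j$-th variable, and put in $Y$ the non-open cells and the graphs of the centers. On the segment of length $d_Y(h)$ centered at $h$ in this direction, both functions have constant sign and size. Integrating gives $d_Y|\pa_jg|\lesssim|g|$, whence $(i)$. By iteration, we can have $d_Y^{|\beta|}|\pa^\beta g|\lesssim|g|$ up to any given order.

We next show, by induction on $D$, that up to any given order we can have
\begin{equation}\label{eq_ode}
d_Y^{|\beta|}|\pa^\beta f|\lesssim\sum_{|\gamma|<D}d_Y^{|\gamma|}|\pa^\gamma f|,\qquad f\in\F.
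\end{equation}
This inequality persists when $Y$ is enlarged. Take $0\ne g\in\F$. Where $g$ vanishes, $\F$ restricts to a space of smaller dimension. Elsewhere, the functions $\pa_j(f/g)$ form for each $j$ a space of dimension $<D$. This gives (\ref{eq_ode}) for $f/g$, and then for $f$ by Leibniz' rule.

Let $M(f):=\sum_{|\gamma|<D}R^{|\gamma|}\sup_Q|\pa^\gamma f|$. By (\ref{eq_ode}), $R^{|\beta|}|\pa^\beta f|\lesssim cM(f)$ for $D\le|\beta|\le\max(D,k)$. The Taylor polynomial $f_0$ of degree $D-1$ at $h_0$ thus satisfies $M(f-f_0)\lesssim cM(f)$. For $c$ small, $(ii)$ follows from the equivalence of norms on polynomials.
\end{proof}

The next lemma removes the dependence of the linear forms on the scale.

\begin{lem}\label{lem_straight}
Let $\kappa(t,r,\lambda;P)$, $r>0$, be a tame seminorm and let $\eta>0$. After a finite definable partition of the $t$-space, there are definable functions $0=\theta_0<\theta_1(t)<\dots<\theta_N=\infty$ and, for each interval $[\theta_j,\theta_{j+1}]$, a finite sum
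$$\hat\kappa(t,r,\lambda;P)=\sum\Theta(g(t),r,\lambda)\,|\ell(t)P|,$$
with $\Theta$ terms and $g,\ell$ definable, such that on this interval
$$\inf_{|\log(r'/r)|\le\eta}\kappa(t,r',\lambda;P)\lesssim\hat\kappa(t,r,\lambda;P)\lesssim\sup_{|\log(r'/r)|\le\eta}\kappa(t,r',\lambda;P).$$
\end{lem}

\begin{proof}
We may discard finitely many intervals $[\theta(t)/C,C\theta(t)]$ with $\theta$ definable. Indeed, they split into boundedly many intervals of ratio $\le e^\eta$, on which we take the value of $\kappa$ at an endpoint. By preparation, any finitely many definable functions are zero or $\sim\pm b(t)r^\alpha$ on the remaining intervals.

It therefore suffices to prove the following for one definable linear form $\ell(t,r)$ on $\R^D$. On the remaining intervals there is a definable basis $\ell^1(t),\dots,\ell^D(t)$ such that $\ell=\sum a_i(t,r)\ell^i$ and
$$\sum_i|a_i(t,r)|\,|\ell^iP|\lesssim\sup_{r\le r'\le e^\eta r}|\ell(t,r')P|.$$
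We argue by induction on $D$. If the coefficient of $P_D$ is not zero, we divide by it. Set $\delta f(r):=f(e^{\eta/2}r)-f(r)$. The form $\delta\ell$ does not involve $P_D$. By induction, with $\eta/2$, we can write $\ell P=P_D+\sum_{i<D}a_i\ell^iP$, where $\sum|\delta a_i|\,|\ell^iP|$ is bounded by the above supremum.

We may assume that $r\pa_ra_i$ is zero or $\sim\pm b(t)r^\alpha$. If $\alpha=0$, the ratio of the endpoints is bounded and we discard the interval. For otherwise the definable function $s\mapsto\sup_{t,r}|a_i(t,sr)-a_i(t,r)|/b(t)$, with $r$ and $sr$ in the interval, would be $\sim\log s$ at infinity. If $\alpha\ne0$, let $a_i^0(t)$ be the limit of $a_i$ at the endpoint where $r^\alpha$ is smallest. If $a_i$ is constant in $r$, let $a_i^0:=a_i$. In both cases $|a_i-a_i^0|\lesssim|\delta a_i|$. The form $\ell^DP:=P_D+\sum a_i^0\ell^iP$ completes the required basis.
\end{proof}

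\subsection{A one-dimensional problem}

Let $\ell_j(h)$ be finitely many linear forms in $(U,J,P)\in\R^D\times\R^{D'}\times\R^{D''}$, definable in $h$. Let $m_i(t,r)$ and $\tau_j(t,r)$ be finite tame functions, whose free variables we omit, and let $h_0=h_0(t)$ be definable. For $U:(0,1]\to\R^D$ locally absolutely continuous, set
$$\La_{t,h}(U,J,P)^p:=\int_0^1\Big(\sum_i|m_i\,r\dot U_i|^p+\sum_j|\tau_j\,\ell_j(h)(U(r),J,P)|^p\Big)\frac{dr}r$$
and $\Lambda_{t,h}(P):=\inf_{U,J}\La_{t,h}(U,J,P)$. Summands that involve neither $U$ nor $r$ may be added outside the integral, since this amounts to multiplying their weights by $r^{1/p}$.

\begin{lem}\label{lem_1d}
There are a finite set $\G$ and a finite-dimensional space $\F$ of definable functions of $h$, and finitely many definable linear forms $\ell_j^*(h)$, with the following properties. The functions
$$\tau_j^*(t):=\inf\{\Lambda_{t,h_0}(P):\ \ell_j^*(h_0)P=1\}\qquad(\tau_j^*:=0\mbox{ if }\ell_j^*(h_0)=0)$$
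are tame. Moreover, if $Q$ is a set on which $\frac12|g(h_0)|\le|g|\le2|g(h_0)|$ for all $g\in\G$, then:
\begin{enumerate}[(i)]
\item $\Lambda_{t,h}(P)\sim\sum_j\tau_j^*(t)|\ell_j^*(h)P|$ for $h\in Q$.
\item If $E>\sup_Q\Lambda_{t,h}(P)$, there are $U(h,r)$ and $J(h)$ with $\La_{t,h}(U,J,P)\lesssim E$ on $Q$. The components of $J$ are in $\F$, and those of $U$ are finite sums of products $\varphi(r)f(h)$ with $f\in\F$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Decoupling.} Fix $t$, $r$ and $h=h_0$. Let $\ell_{ji}$ be the coefficient of $U_i$ in $\ell_j$. Among the pairs with $\tau_j\ell_{ji}\ne0$, choose one that maximizes $\tau_j|\ell_{ji}|/m_i\in(0,\infty]$, and then $\tau_j|\ell_{ji}|$. For all $i'$ and $j'$,
\begin{equation}\label{eq_pivot}
m_i|\ell_{ji'}|\le m_{i'}|\ell_{ji}|,\qquad\tau_{j'}|\ell_{j'i}|\le\tau_j|\ell_{ji}|.
\end{equation}
Replace the variable $U_i$ with $w_i:=\ell_j(U,J,P)/\ell_{ji}$. By (\ref{eq_pivot}), the integrand changes by a bounded factor if we replace $\dot U_i$ with $\dot w_i$, and each $\ell_{j'}$, $j'\ne j$, with $\ell_{j'}-\ell_{j'i}w_i$. Repeat with the other variables and forms, as long as there is a pivot.

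We end with a change of variables $U=\sum w_ib_i+A(J,P)$, with $A$ linear, for which the integrand is $\sim$
\begin{equation}\label{eq_dec}
\sum_i\big(|M_i\,r\dot w_i|^p+|S_iw_i|^p\big)+\sum_j|\tau_j\ell_j(A(J,P),J,P)|^p,
\end{equation}
where $M_i:=\sum_{i'}m_{i'}|b_{ii'}|$ and $S_i:=\sum_j\tau_j|\ell_j(b_i,0,0)|$. Call such a change of variables a scheme. There are finitely many schemes, each definable in $h$ and independent of $r$. For every scheme, the integrand is $\lesssim$ (\ref{eq_dec}).

The choice of pivots depends on finitely many comparisons. If we represent the weights by terms, these are definable, jointly in all the variables and $p$, in the o-minimal structure $\R_{an,\exp}$ \cite{dm}. So there are points $1=r_0>\dots>r_N>0$, with $N$ fixed, such that a single scheme gives equivalence on each of the $N+1$ open intervals that they determine.

\emph{The scalar problem.} Let $\Gamma(x,y)$ be the infimum of $\int_{r'}^{r''}(|Mr\dot w|^p+|Sw|^p)\frac{dr}r$ under $w(r')=x$, $w(r'')=y$. With $p'$ the conjugate exponent,
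\begin{equation}\label{eq_scalar}
\Gamma(0,1)\sim\inf_{r'<\varrho<r''}\Big(\|1/M\|^{-p}_{L^{p'}((\varrho,r''),dr/r)}+\int_\varrho^{r''}S^p\frac{dr}r\Big).
\end{equation}
For $\lesssim$, take $w$ monotone, zero below $\varrho$, and almost extremal in H\"older's inequality. For $\gtrsim$, let $\varrho$ be the last point where $w=\frac12$. The value $\Gamma(1,0)$ is symmetric. Distinguishing whether $w$ takes the value $\frac12$, we get
$$\Gamma(1,1)\sim\min\Big(\int_{r'}^{r''}S^p\frac{dr}r,\ \Gamma(1,0)+\Gamma(0,1)\Big).$$
In the same way, on $(0,r'']$ with no condition at $0$, the infimum is $\sim|y|^p$ times the minimum of $\int S^p\frac{dr}r$ and the right side of (\ref{eq_scalar}). Finally, writing $\Gamma_{xy}$ for $\Gamma(x,y)$,
$$\Gamma(x,y)\sim\min(\Gamma_{10},\Gamma_{11})|x|^p+\min(\Gamma_{01},\Gamma_{11})|y|^p+\min(\Gamma_{10},\Gamma_{01})|x-y|^p.$$
To get $\gtrsim$, compose $w$ with functions that vanish at $0$, send $(x,y)$ to one of the two relevant vectors, and have Lipschitz constant $2/|x|$, $2/|y|$ or $2/|x-y|$. To get $\lesssim$, expand $(x,y)$ on the two cheapest of the three vectors. In particular, near minimizers can be taken linear in $(x,y)$, with an arbitrarily small additive error on bounded sets.

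\emph{Tameness.} For any points $r_0,\dots,r_N$ and any schemes, minimize the integral of (\ref{eq_dec}) with prescribed $U(r_0),\dots,U(r_N)$. By the above, the result is $\sim$ a finite sum
\begin{equation}\label{eq_fin}
\sum_j|\sigma_j\,\ell'_j(h)(U(r_0),\dots,U(r_N),J,P)|^p.
\end{equation}
The forms $\ell_j'$ come from a finite definable list. By Lemma \ref{lem_tame}, the weights $\sigma_j\in[0,\infty]$ are tame in $(t,r_0,\dots,r_N)$. Every choice gives an upper bound for $\Lambda^p_{t,h_0}(P)$, and one choice gives a lower bound. So $\Lambda_{t,h_0}(P)^p$ is $\sim$ the infimum of (\ref{eq_fin}) over the schemes, the $r_l$, the $U(r_l)$ and $J$. It is thus tame in $(t,P)$, and $\tau_j^*$ is tame for any definable $\ell_j^*$.

\emph{Dependence on $h$.} Put in $\G$ all the coefficients that occur in all the schemes. For $h\in Q$, (\ref{eq_pivot}) then holds up to a constant, and $M_i$, $S_i$ have the same size as at $h_0$. So the same points $r_l$, schemes, scalar near minimizers and weights $\sigma_j$ serve for all $h\in Q$.

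It remains to minimize (\ref{eq_fin}) in $U(r_l)$ and $J$, one variable at a time. Choose the form in which this variable has the largest weighted coefficient at $h_0$, and make this form vanish. If all the weighted coefficients are zero, set the variable to $0$. This is optimal up to a bounded factor on the whole of $Q$, provided we add to $\G$ the coefficients produced by all possible eliminations.

We obtain near minimizers $T(h)P$, with $T$ in a finite list of definable matrices, whose entries we also put in $\G$. This proves $(ii)$. We also obtain $\Lambda_{t,h}(P)\sim\sum\sigma_j'|\ell_j^*(h)P|$, with $\sigma'_j$ independent of $h\in Q$ and $(\ell^*_j)$ a fixed finite list. One more elimination shows that $\inf\{\Lambda_{t,h}(P):\ell_j^*(h)P=1\}\sim\tau_j^*(t)$ on $Q$, if $\ell_j^*(h_0)\neq0$. Then $\sigma_j'\lesssim\tau_j^*$, while $\tau_j^*|\ell_j^*(h)P|\lesssim\Lambda_{t,h}(P)$ by homogeneity. This is $(i)$.
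\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{pro_key}]
We prove $(ii)$. Deleting all the expressions that contain $\lambda$ gives the proof of $(i)$.

Say that a closed definable set $Z\subset\R^n$ is {\bf good} if, for some $c_0>0$ and $C_0$, there is a tame seminorm that satisfies $(ii)$ on the balls $\bou(x,r)$ with $r\le c_0d_Z(x)$. The set $\R^n$ is vacuously good, and we must show that $\emptyset$ is good. So let $Z$ be good, of dimension $d\ge0$. We shall find a good set $Z'$ of smaller dimension.

\begin{ste}
We describe $Z$ near its generic points.
\end{ste}

Let $\pi:\R^n\to\R^d$ be a coordinate projection, and write $x=(h,y)$. Take a closed nowhere dense definable set $Y\subset\R^d$ such that, above each component of its complement, $Z$ is a finite disjoint union of analytic graphs $z_a(h)=(h,\xi_a(h))$. We call them sheets. We shall enlarge $Y$ finitely many times. We may assume that:
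\begin{itemize}
\item each sheet is included in $\Omega$ or disjoint from it;
\item on each sheet, $|D\xi_a|\le n$ holds everywhere (the sheet is then {\bf flat}) or nowhere;
\item $\pi(A_i)\subset Y$ whenever $m_i<d$;
\item Lemma \ref{lem_bern} $(i)$ applies to the components of the $\xi_a-\xi_{a'}$.
\end{itemize}

Once $Y$ is fixed for every $\pi$, let $Z'$ be the closure of the union of the frontiers of the flat sheets and of the set of points of $Z$ that lie on no flat sheet. Every $d$-plane is the graph, over some coordinate plane, of a matrix with entries in $[-1,1]$. Hence $\dim Z'<d$. If $z$ is on a flat sheet, lifting the segment from $\pi(z)$ to a nearest point of $Y$ gives $d_{Z'}(z)\le(n+1)d_Y(\pi(z))$.

Consider a ball $\bou(x,r)$ with $r/d_{Z'}(x)$ small. Either $r\le c_0d_Z(x)$, or this ball is included in a ball of comparable radius centered on $Z$, which can be chosen definably. It is thus enough to treat the balls
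$$B=\bou(z^*,R),\qquad z^*=z_0(h_0),\qquad R\le c\,d_Y(h_0),$$
where $z_0$ is a flat sheet and $c$ is as small as we please. Set $Q:=\bou(h_0,4R)$.

By Lemma \ref{lem_bern} $(i)$, on a ball of radius $\sim d_Y(h_0)$ around $h_0$, the sheets with $|z_a(h_0)-z^*|\le d_Y(h_0)$ have bounded slope. The others stay at distance $\gtrsim d_Y(h_0)$ from $z^*$. So there is $L\ge1$ such that the former $z_a$, as well as $\delta(x):=\min_a|y-\xi_a(h)|$, are $L$-Lipschitz near $z^*$. There,
$$d(x,Z)\le\delta(x)\le L\,d(x,Z).$$
For $c$ small, this holds on any fixed multiple of $B$. Enlarging $Y$ does not affect $L$. We retain the sheets for which $|z_a(h_0)-z^*|\le4LR$. They realize $\delta$ on $B$. There are finitely many possibilities for $\pi$, $z_0$ and the retained sheets, and we treat each of them separately. We assume $4LR\le1$.

\begin{ste}
We define $\kappa_B$.
\end{ste}

Fix constants $1\gg b\gg b'\gg\eta>0$, each small in terms of the preceding ones and of $L,c_0,C_0,C_*$. Let $\alpha=(a,\omega)$ range over the pairs formed by a retained sheet and a point of a finite $\eta$-net of the unit sphere of $\ker\pi$. There is no such pair if $d=n$. Put
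$$x_\alpha(h,r):=z_a(h)+r\omega,\qquad B_\alpha(h,r):=\bou(x_\alpha(h,r),br)$$
if $d_Z(x_\alpha(h,r))\ge r/(2L)$, and $B_\alpha(h,r):=\emptyset$ otherwise. Since $Z$ is good, $\kappa_{B_\alpha(h,r)}$ is defined (with $\kappa_\emptyset:=0$).

Apply Lemma \ref{lem_straight}, with $t=h$, to these seminorms and to the tame functions $\mu_i(B_\alpha\cap B_{\alpha'})$. Enlarge $Y$ so that Lemma \ref{lem_bern} $(i)$ applies to the resulting functions $\theta_j$ and $g$ and to the indicator functions of the partition. Evaluate $\theta_j$ and $g$ at $h_0$, but keep the linear forms at $h$. We obtain numbers $\mu_{\alpha\alpha'i}(r)$ and seminorms $\kappa_\alpha(h,r,\lambda,v;\cdot)$, whose weights do not depend on $h$ and whose linear forms do not depend on $r$. They have the following property.

\smallskip
\noindent$(*)$ \emph{For $h\in Q$, they lie, up to constants, between the infimum and the supremum over $|\log(r'/r)|\le2\eta$ of $\mu_i(B_\alpha(h,r')\cap B_{\alpha'}(h,r'))$ and of $\kappa_{B_\alpha(h,r')}(\lambda,v;\cdot)$ respectively.}
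\smallskip

The restriction of $\mu_i$ to the sheet $a$ has a log-power density with respect to $dh$. Enlarging $Y$, we may assume that it has constant size on $Q$. Let $\sigma_{ai}$ be $R^d$ times its value at $h_0$. Set $\sigma_a:=\sum_i\sigma_{ai}$ and $\nu(r):=(R/r)^d$.

The unknowns are paths $U_\alpha(r)\in\Pa^I$ and, for each retained sheet included in $\Omega$, a polynomial $J_a\in\Pa$. Expressions that contain $J_a$ are omitted for the other sheets. For $\ep>0$, set
\begin{equation}\label{eq_ladder}
\begin{aligned}
\La_h^p:={}&\int_0^{4LR}\nu(r)\,\Phi(h,r)\frac{dr}r\\
&+\sum_a\Big(\sum_i\sigma_{ai}|J_a-P_i|^p_{z_a,R}+\lambda^p\min(v,\sigma_a)|J_a(z_a)|^p\Big),
\end{aligned}
\end{equation}
where $z_a=z_a(h)$ and
\begin{align*}
\Phi:={}&\sum_{\alpha,i}\mu_{\alpha\alpha i}\Big(|r\dot U_{\alpha i}|^p_{z_a,r}+|U_{\alpha i}-P_i|^p_{z_a,R}+\mathbf 1_{r<\ep}|U_{\alpha i}-J_a|^p_{z_a,r}\Big)\\
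&+\sum_{\alpha,\alpha',i}\mu_{\alpha\alpha'i}|U_{\alpha i}-U_{\alpha'i}|^p_{z_a,r}+\sum_\alpha\kappa_\alpha\Big(h,r,\lambda,\frac v{\nu(r)};U_\alpha\Big)^p.
\end{align*}
Let $\Lambda_h(P)$ be the infimum of $\La_h$ over $(U,J)$. Take the Taylor coefficients at $z_a(h)$ as coordinates of $U_{\alpha i}$. Up to equivalence of norms, we are then in the situation of Lemma \ref{lem_1d}, with $t=(h_0,R,\ep)$. Let $\G,\F,\ell^*_j,\tau_j^*$ be given by this lemma.

Enlarge $\F$, keeping it finite-dimensional, so that it contains the constants, the coefficients of the $\ell_j^*$, the coefficients in the canonical basis of $\Pa$ of the solutions given by Lemma \ref{lem_1d} $(ii)$, and the values on these solutions of all the linear forms in (\ref{eq_ladder}). We now fix $Y$ and $c$ so that Lemma \ref{lem_bern} applies to $\F$ and $\G$ on $Q$. Define the tame seminorm
$$\kappa_B(\lambda,v;P):=\sum_j\big(\inf_\ep\tau_j^*\big)\sum_{|\beta|<\dim\F}R^{|\beta|}|\pa^\beta\ell_j^*(h_0)P|.$$
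Its weights are finite, by the next step applied to $u=0$. The $\tau_j^*$ are nondecreasing in $\ep$, so that Lemmas \ref{lem_bern} and \ref{lem_1d} give
\begin{equation}\label{eq_kappa}
\kappa_B(\lambda,v;P)\sim\inf_\ep\sup_{h\in Q}\Lambda_h(P)\sim\inf_\ep\Big(\frac1{|Q|}\int_Q\Lambda_h(P)^pdh\Big)^{1/p}.
\end{equation}

\begin{ste}
We show that $\kappa_B\lesssim K^{q,q'}_{CB}$ for some $C$ depending on $L$.
\end{ste}

Let $u\in\cc^k(CB\cap\Omega)$, $h\in Q$, $q''\in(q,q')$ and $r_l:=4LRe^{-l\eta}$. If $B_\alpha(h,r')\ne\emptyset$ for some $r'$ with $|\log(r'/r_l)|\le3\eta$, let $U_\alpha(r_l)$ be a Poincar\'e tuple of $u$ on $\bou(x_\alpha(h,r_l),2C_0br_l)$. This ball contains $C_0B_\alpha(h,r')$ for all such $r'$. Otherwise put $U_\alpha(r_l):=0$. Interpolate linearly in $\log r$, and let $J_a$ be the Taylor polynomial of $u$ at $z_a(h)$. Set
$$S_l:=\{x\in CB:\ r_l/(8L)\le d(x,Z)\le2r_l\},\qquad V_l(h):=\{x\in S_l:\ |\pi(x)-h|\le r_l\}.$$

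Let $r,r''\in[r_{l+1},r_l]$ and $|\log(r'/r)|\le2\eta$. By (\ref{eq_poinc}) and convexity,
$$\|u-U_\alpha(r'')\|_{C_0B_\alpha(h,r')}\lesssim\|D^ku\|_{L^p_\mu(V_l(h))}.$$
In each difference of polynomials in $\Phi$, insert $u$ and use the upper bounds of $(*)$. For $\kappa_\alpha$, use $u$ as a competitor in $K^{q,q''}$. We get for $r\in[r_{l+1},r_l]$
\begin{align*}
\Phi(h,r)\lesssim{}&\sum_i\sum_{j\le k}R^{(j-k)p}\int_{V_l(h)}|D^j(u-P_i)|^pd\mu_i\\
&+\lambda^p\Big(\frac v{\nu(r_l)}\Big)^{1-\frac pq}\|u\|^p_{L^{q''}_\mu(V_l(h))}+\mathbf 1_{r<\ep}\,C_u\,\mu(V_l(h)).
\end{align*}
Here $\ep$ is small, and $C_u$ bounds $|D^ku|^p$ near the compact sets $z_a(\overline Q)$ that lie in $\Omega$.

Multiply by $\nu(r_l)$, average over $h\in Q$, and sum over $l$. A point of $S_l$ lies in $V_l(h)$ for a proportion $\lesssim1/\nu(r_l)$ of the $h$, and the $S_l$ have bounded overlap. So the first summand contributes $\lesssim\|u-P\|_{CB}^p$, and the contribution of the third tends to $0$ with $\ep$. By the inequalities of Jensen and H\"older, the second contributes at most a constant times
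$$\lambda^pv^{1-\frac pq}\|u\|^p_{L^{q'}_\mu(CB)}\sum_l\nu(r_l)^{\frac pq-\frac p{q''}}\mu(S_l)^{\frac p{q''}-\frac p{q'}}.$$
We have $\nu(r_l)\le r_l^{-d}$, and $\mu(S_l)\lesssim r_l^\gamma$ by (\ref{eq_shell}). The series is thus bounded if $q''$ is close enough to $q$.

Finally, since $\min(v,\sigma_a)\sigma_a^{-p/q}\le v^{1-p/q}$, the mean of the second line of (\ref{eq_ladder}) is $\lesssim\|u-P\|^p_{CB}+\lambda^pv^{1-p/q}\|u\|^p_{L^q_\mu(CB)}$. As $\mu$ is finite, (\ref{eq_kappa}) gives the result.

\begin{ste}
We show that $K_B\lesssim\kappa_B$.
\end{ste}

Fix $P$, $\ep$ and $E>\sup_Q\Lambda_h(P)$. By (\ref{eq_kappa}), it suffices to prove $K_B(\lambda,v;P)\lesssim E$. Take $U(h,r)$ and $J(h)$ from Lemma \ref{lem_1d} $(ii)$. The weights in (\ref{eq_ladder}) do not depend on $h$, and the linear forms take values in $\F$. By Lemma \ref{lem_bern}, (\ref{eq_ladder}) thus remains $\lesssim E^p$ when each summand is replaced, under the integral sign, with its supremum over $h\in Q$. Let $\Phi^*(r)$ be the result of this operation on $\Phi$.

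Choose $r_l\in4LR\,[e^{-(l+1)\eta},e^{-l\eta}]$ at which $\Phi^*$ does not exceed its mean on this interval. Choose $e_l>0$ such that
\begin{equation}\label{eq_el}
e_l^p\ge\int_{|\log(r/r_l)|\le1}\Phi^*\frac{dr}r,\qquad\sum_l\nu(r_l)e_l^p\lesssim E^p,
\end{equation}
where $\Phi^*:=0$ beyond $4LR$.

\emph{A Whitney covering.} Consider the balls $W=\bou(x_W,b'r_l)$, with $x_W=x_\alpha(h_W,r_l)$ and $h_W$ in a maximal $\eta r_l$-separated subset of $Q$. Keep those that meet $B$ and satisfy $\delta(x_W)\ge(1-b')r_l$. They lie in $3B$, they have bounded overlap, and there are $\lesssim\nu(r_l)$ of them at level $l$. The balls $\frac12W$ cover $B\setminus Z$. Indeed, given $x$, take the sheet that realizes $\delta(x)$ and approximate $\delta(x)$, $\pi(x)$ and the direction. So there is a partition of unity $(\chi_W)$ on $B\setminus Z$ with $|D^j\chi_W|\lesssim r_l^{-j}$.

If $W$ meets a ball $W'$ with indices $(\alpha',l')$, then $|\log(r_l/r_{l'})|=O(Lb')$, because $\delta$ is Lipschitz. As $b'\ll b$, we have $W\cup W'\subset B_\alpha(h,r)\cap B_{\alpha'}(h,r)$ for all $h\in\pi(W)$ and all $r$ within a factor $e^{2\eta}$ of the interval between $r_l$ and $r_{l'}$. By the lower bounds of $(*)$, for $r$ in this interval and $h\in\pi(W)$,
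\begin{equation}\label{eq_low}
\mu_i(W\cup W')\lesssim\mu_{\alpha\alpha i}(r),\ \mu_{\alpha'\alpha'i}(r),\ \mu_{\alpha\alpha'i}(r),\qquad K_W\lesssim\kappa_\alpha(h,r,\cdot).
\end{equation}

\emph{From families of polynomials to functions.} Let $T:Q\to\Pa$ have coefficients in $\F$. Put
$$\tilde T(x):=T(\pi(x))(x),\qquad M(T):=\sup_{h\in Q}|T(h)|_{z^*,R}.$$
By Lemma \ref{lem_bern}, $R^{|\beta|}|\pa_h^\beta T|_{z^*,R}\lesssim M(T)$ for $|\beta|\le k$. With (\ref{eq_pol}), this gives
\begin{equation}\label{eq_T1}
\sum_{j\le k}R^{j-k}|D^j\tilde T|\lesssim M(T)\ \mbox{ on }3B,\qquad r_l^k|\pa_h^\beta T|_{x_W,r_l}\lesssim M(T)\ \mbox{ if }|\beta|=k.
\end{equation}
For any seminorm $N$ and any smooth vector-valued $T$, Taylor's formula gives on $\pi(W)$
\begin{equation}\label{eq_T2}
r_l^{|\beta|}N(\pa_h^\beta T)\lesssim\sup_{\pi(W)}N(T)+r_l^k\max_{|\gamma|=k}\sup_{\pi(W)}N(\pa_h^\gamma T),\qquad|\beta|\le k.
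\end{equation}
Combining the two, we get on $W$
\begin{equation}\label{eq_T3}
\sum_{j\le k}r_l^{j-k}|D^j\tilde T|\lesssim\sup_{\pi(W)}|T|_{x_W,r_l}+M(T).
\end{equation}

Let $T_W(h):=U_\alpha(h,r_l)$ and $\phi_{W,i}:=\tilde T_{W,i}$. By (\ref{eq_low}), $\mu_i(W)^{1/p}M(T_{W,i}-P_i)\lesssim e_l$. Hence, by (\ref{eq_T1}),
\begin{equation}\label{eq_g1}
\sum_{j\le k}R^{j-k}\|D^j(\phi_{W,i}-P_i)\|_{L^p_{\mu_i}(W)}\lesssim e_l.
\end{equation}
If $W'$ meets $W$, write $T_W-T_{W'}=(U_\alpha-U_{\alpha'})(h,r_l)+\int_{r_{l'}}^{r_l}\dot U_{\alpha'}dr$. Then (\ref{eq_low}) and (\ref{eq_T3}) give
\begin{equation}\label{eq_g2}
\sum_{j\le k}r_l^{j-k}\|D^j(\phi_{W,i}-\phi_{W',i})\|_{L^p_{\mu_i}(W\cap W')}\lesssim e_l+e_{l'}.
\end{equation}

\emph{Local solutions.} Let $N:=K_W(\lambda,v/\nu(r_l);\cdot)$. By (\ref{eq_low}), $N(T_W)\lesssim e_l$ on $\pi(W)$. As $N\le\|\cdot\|_W$, (\ref{eq_T1}) applied to the $T_{W,i}-P_i$ gives $r_l^kN(\pa_h^\gamma T_W)\lesssim e_l$ for $|\gamma|=k$. By (\ref{eq_T2}), there are thus $u_\beta\in\cc^k(W\cap\Omega)$, $|\beta|<k$, with
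$$\|u_\beta-r_l^{|\beta|}\pa_h^\beta T_W(h_W)\|_W+\lambda[u_\beta]_{v/\nu(r_l),W}\lesssim e_l.$$
Set
$$u_W(x):=\sum_{|\beta|<k}\frac1{\beta!}\Big(\frac{\pi(x)-h_W}{r_l}\Big)^\beta u_\beta(x).$$
Expand $T_{W,i}$ at $h_W$ up to order $k-1$. By the second inequality of (\ref{eq_T1}), the remainder contributes $\lesssim\mu_i(W)^{1/p}M(T_{W,i}-P_i)$ to $\|u_W-\phi_{W,i}\|_{i,W}$. Therefore
\begin{equation}\label{eq_g3}
\sum_i\|u_W-\phi_{W,i}\|_{i,W}\lesssim e_l,\qquad\lambda[u_W]_{v/\nu(r_l),W}\lesssim e_l.
\end{equation}
We make one exception. Fix a small $\ep'<\ep$. If $r_l<\ep'$ and the sheet $a$ lies in $\Omega$, we set instead $u_W:=\tilde J_a$. The first inequality of (\ref{eq_g3}) still holds, by (\ref{eq_T3}) and the summand of $\Phi$ that contains $\mathbf 1_{r<\ep}$.

\emph{Gluing.} Let $u:=\sum\chi_Wu_W$. The sheets are disjoint, so that $u=\tilde J_a$ near each point of $B$ lying on a sheet $a$ included in $\Omega$. Hence $u$ extends to an element of $\cc^k(B\cap\Omega)$. On $W\cap B$,
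$$u-P_i=(\phi_{W,i}-P_i)+\sum_{W'}\chi_{W'}\big((u_{W'}-\phi_{W',i})+(\phi_{W',i}-\phi_{W,i})\big).$$
By (\ref{eq_g1}), (\ref{eq_g2}), (\ref{eq_g3}) and (\ref{eq_el}), the contribution of $B\setminus Z$ to $\|u-P\|_B$ is $\lesssim E$. On the sheets, (\ref{eq_T1}) for $J_a-P_i$ and the second line of (\ref{eq_ladder}) show that the contributions to $\|u-P\|_B$ and to $\lambda[u]_{v,B}$ are $\lesssim E$.

It remains to bound $[u]_{v,B}$ off $Z$. For the ordinary balls, write $u_W=u_W^1+u_W^2$ with
$$\lambda\|u_W^1\|_{L^p_\mu(W)}\lesssim e_l,\qquad\lambda v^{1/p}\|u_W^2\|_{L^\infty_\mu(W)}\lesssim\nu(r_l)^{1/p}e_l\lesssim E.$$
By (\ref{eq_el}), these balls contribute $\lesssim E$ to $\lambda[u]_{v,B}$. The exceptional balls contribute a function which is bounded independently of $\ep'$ and carried by $\{0<d(\cdot,Z)<2\ep'\}$. Its $L^p_\mu$ norm tends to $0$ with $\ep'$. So $K_B(\lambda,v;P)\lesssim E$.

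Hence $Z'$ is good, and the induction yields $(i)$ and $(ii)$.

\begin{ste}
We prove $(iii)$.
\end{ste}

Up to a homothety, $\Omega$ has diameter $<R:=\frac14$. We run Steps 2--4 with $d=0$, $Z=\{x,x'\}$, $z^*=x$, $L=1$ and $P=0$, without the expressions that contain $\lambda$. Now $Q$ is a point and the two sheets are $x$ and $x'$, so that no genericity is needed. By $(i)$, $\kappa_{B_\alpha}$ is available with constants independent of $(x,x')$. Lemmas \ref{lem_straight} and \ref{lem_1d} are applied with the parameter $(x,x')$ in the role of $h=h_0$, and $(J,J')$ is treated as a datum instead of an unknown.

Let $\Lambda(J,J')$ be the infimum of (\ref{eq_ladder}) over $U$ and $\ep$, raised to the power $1/p$. It is tame in $(x,x',J,J')$. Step 3 shows that $\Lambda(J,J')\lesssim\|u\|_{k,p}$ for every $u$ with these Taylor polynomials. For every $E>\Lambda(J,J')$, Step 4 produces $u\in\cc^k(\Omega)$, equal to $J$ near $x$ and to $J'$ near $x'$, with $\|u\|_{k,p}\lesssim E$. The infimum in $(iii)$ is therefore $\sim\Lambda(J,J')$.
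\end{proof}

\end{document}
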